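\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{\Large\bf Soft Gluon Logarithms in the First Stage of ``bottom-up'' Thermalization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We find the leading-logarithmic scaling solution for the first stage of bottom-up thermalization, including the feedback of radiated soft gluons, in the Boltzmann equation with isotropic screening. Mueller, Shoshi and Wong proposed that this feedback gives a family of solutions labelled by an exponent $\delta>0$. Using a maximum principle we prove that the leading-logarithmic scaling equation has no such solution with Gaussian longitudinal tails. The usual solution, dominated by hard gluons, does not survive either. Soft gluons take over both the Debye mass and the momentum broadening, and $(Q_s\tau)^\delta$ is replaced by a power of $\ln Q_s\tau$. In particular $m_D^2\propto(\ln Q_s\tau)^\nu/\tau$ with $0.523<\nu<0.608$. With a fixed Coulomb logarithm and the LPM splitting rate, $\nu=2\sqrt2/(4\sqrt2-1)$ exactly. We estimate when this solution joins the intermediate stage of bottom-up, and we show that the soft gluons do not remove the plasma instability.
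\end{abstract}

\section{Introduction}

In the bottom-up picture \cite{BMSS} a weakly coupled gluon system reaches equilibrium in three stages. The first, $1\ll Q_s\tau\ll\alpha^{-3/2}$, is governed by highly occupied hard gluons with $p_\perp\sim Q_s$ and $p_z\sim Q_s(Q_s\tau)^{-1/3}$. Radiated soft gluons control the screening in the second stage. In the third they form a heat bath, which has absorbed the hard gluons by $Q_s\tau\sim\alpha^{-13/5}$.

Arnold, Lenaghan and Moore \cite{ALM} showed that the first stage is unstable. This led Mueller, Shoshi and Wong \cite{MSW} to look for other scaling solutions of the Boltzmann equation, in which soft gluons dominate the scattering and radiate their own successors. By dimensional estimates they obtained
\begin{equation}\label{msw}
\begin{gathered}
N_s\sim\frac{Q_s^3}{\alpha(Q_s\tau)^{4/3-\delta}},\qquad
k_s\sim\frac{Q_s}{(Q_s\tau)^{1/3-2\delta/5}},\\
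\alpha f_s\sim\frac1{(Q_s\tau)^{1/3+\delta/5}},\qquad
m_D\sim\frac{Q_s}{(Q_s\tau)^{1/2-3\delta/10}}
\end{gathered}
\end{equation}
for the density, momentum and occupation number of the newest soft gluons, and for the Debye mass. They left open which $\delta$ the Boltzmann equation selects, and whether $m_D$ really screens.

Later work went in two directions. Estimates in which unstable fields control the broadening give other exponents \cite{Bod,KM}, and equilibration at $Q_s\tau\sim\alpha^{-5/2}$ \cite{KM}. Classical lattice simulations instead favor the original exponents \cite{BBSV}, and quantitative studies now use the kinetic theory of Ref.~\cite{AMY} with isotropic screening \cite{KZ}. In that setting the first stage has been analyzed in detail \cite{BSY,MMB,DL}. The distribution is Gaussian in $p_z$, and the running Coulomb logarithm gives the exponents an anomalous dimension \cite{BSY}. These analytic solutions contain no radiated gluons. Ref.~\cite{RSS} adds a simplified inelastic term but omits Bose enhancement.

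There have been signs that the soft gluons matter. A $1/p_\perp$ spectrum appears in simulations \cite{BBSV,TV}. Refs.~\cite{BMSS,BDSW}, which count logarithms as of order one, note that the newest soft gluons contribute as much to $m_D^2$ as the hard ones. Eq.~(10) of Ref.~\cite{MSW}, taken at $\delta=0$, says the same of each earlier generation. Since each generation also helps to produce the next, the sum might exponentiate into $(Q_s\tau)^\delta$. To our knowledge this sum has not been done.

In this paper we carry it out. In Sec.~2 we give the solution and derive it by a matched expansion for large $\ln Q_s\tau$. The sum diverges, but only as a noninteger power of $\ln Q_s\tau$. This changes the anomalous dimension of Ref.~\cite{BSY} at its leading order and gives the Debye mass one of its own. The exclusion of $\delta>0$ and the bounds on the new exponent come from two inequalities, which we prove in Sec.~3. In Sec.~4 we estimate when the solution joins the intermediate stage of bottom-up.

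Finally, in Sec.~5 we return to the instability. Isotropic screening is an input of our calculation, and we do not derive it from QCD.

\section{The logarithmic scaling solution}

We state the solution first. Let $y=\ln Q_s\tau$, and take $\alpha\to0$ before taking $y$ large. Then
\begin{equation}\label{sol}
\begin{gathered}
N_s\sim\frac{Q_s^3\,y^{5\nu/3-1}}{\alpha(Q_s\tau)^{4/3}},\qquad
k_s\sim\frac{Q_s\,y^{2\nu/3}}{(Q_s\tau)^{1/3}},\\
\alpha f_s\sim\frac{y^{-1-\nu/3}}{(Q_s\tau)^{1/3}},\qquad
m_D\sim\frac{Q_s\,y^{\nu/2}}{(Q_s\tau)^{1/2}} .
\end{gathered}
\end{equation}
Here $\sim$ hides constants and factors which vary more slowly than any power of $y$. The exponent is
\begin{equation}\label{nu}
\nu=\frac1{2-\kappa},\qquad \kappa=\frac r{2\sqrt2},\qquad \frac14\le r\le1,
\end{equation}
where $r$ is the amplitude at infinity of a solution of the parameter-free equation (\ref{core}) with $\beta=1/2$. Thus $0.523<\nu<0.608$. For $k_s\ll p_\perp\ll Q_s$ the distribution is
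\begin{equation}\label{spec}
f\sim\frac{Q_s}{\alpha\,p_\perp\,[\ln(Q_s/p_\perp)]^{1-\nu}}\;
\frac{e^{-p_z^2/2k_s^2}}{\tau k_s}.
\end{equation}
With $k_s$ normalized by this Gaussian, the initial spectrum cancels in the ratio
\begin{equation}\label{univ}
\frac{\tau m_D^4}{k_s^3}\;\longrightarrow\;\frac{128}{3\sqrt\pi}\,\kappa(2-\kappa).
\end{equation}

Eq.~(\ref{sol}) is Eq.~(\ref{msw}) with $(Q_s\tau)^\delta$ replaced by $y^{5\nu/3}$, apart from a factor $1/y$ in $N_s$ and $f_s$. That factor appears because the scattering is shared among about $y$ generations. The hard gluons supply only a fraction $y^{-\nu}$ of $m_D^2$ and a fraction $y^{1-2\nu}$ of the broadening rate. The effective exponent of the longitudinal momentum is $\frac13-\frac{2\nu}{3y}$, whereas the Coulomb logarithm alone gives $\frac13-\frac1{3y}$.

\paragraph{The equation.}
For $f\gg1$ and $f(\mathbf p)=f(-\mathbf p)$ the leading-logarithmic Boltzmann equation is \cite{Mue,BLM}
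\begin{equation}\label{boltz}
\Big(\partial_\tau-\frac{p_z}\tau\partial_{p_z}\Big)f
=D\,\nabla\!\cdot\!\Big(\nabla f+\frac{\hat{\mathbf p}f^2}{T_*}\Big)+C_{\rm inel}.
\end{equation}
With $\lambda=4\pi\alpha N_c$, the coefficients are
\begin{equation}\label{coef}
\begin{gathered}
I_a=\int\!\frac{d^3p}{(2\pi)^3}f^2,\qquad I_b=\int\!\frac{d^3p}{(2\pi)^3}\frac{2f}p,\\
D=\frac{\lambda^2LI_a}{4\pi},\qquad T_*=\frac{I_a}{I_b},\qquad m_D^2=2\lambda I_b .
\end{gathered}
\end{equation}
We define $k_s$ by
\begin{equation}\label{ks}
\frac d{d\tau}(\tau k_s)^2=2\tau^2D,
\end{equation}
and we put $f_s=T_*/k_s$ and $N_s=T_*k_s^2$. The Coulomb logarithm is $L=\ln(k_s/m_D)$, because a longitudinal transfer above $k_s$ loses the Bose enhancement.

We need $C_{\rm inel}$ explicitly only for a gluon $p$ much softer than its parent $P$. The difference of emission and absorption factors is then $f(P)^2+pf(p)\,\partial_Pf(P)$, whose integral over parents is $I_a(1-pf/T_*)$. For parents moving in the transverse plane this gives
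\begin{equation}\label{inel}
C_{\rm inel}=\frac{4\pi^2\Gamma I_a}{p^2}\,\delta(p_z)\Big(1-\frac{pf}{T_*}\Big),
\end{equation}
where $\Gamma$ is the emission rate per parent and per unit $\ln p$. Below $k_{\rm LPM}\sim m_D^2/\lambda T_*$ it is the Bethe--Heitler rate. With $m^2=m_D^2/2$,
\[
\Gamma=\frac\lambda{4\pi^3}\int\!\frac{d^2q}{(2\pi)^2}\frac{\lambda T_*m_D^2}{q^2(q^2+m_D^2)}
\int\! d^2k\,\Big[\frac{\mathbf k}{k^2+m^2}-\frac{\mathbf k-\mathbf q}{(\mathbf k-\mathbf q)^2+m^2}\Big]^2 .
\]
The $k$ integral is $2\pi(v\coth v-1)$, where $q=2m\sinh(v/2)$. Hence, as in Ref.~\cite{GMT},
\begin{equation}\label{rho}
\Gamma=\frac{\rho\lambda^2T_*}{8\pi^3},\qquad
\rho=\int_0^\infty\! dv\,\frac{v\cosh v-\sinh v}{(\cosh v-1)\cosh v}=2-\ln2 .
\end{equation}
The integrand is the derivative of $\ln\cosh v-v\coth(v/2)$. Above $k_{\rm LPM}$ the rate is smaller. Note that $\Gamma$ contains no Coulomb logarithm.

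We now solve (\ref{boltz}) in three overlapping regions of momentum.

\paragraph{The plane, $p_\perp\gg k_s$.}
Compared with longitudinal diffusion, transverse diffusion and drift are of order $k_s^2/p_\perp^2$, and inelastic processes are at most of order $k_s/(Lp_\perp)$. At fixed $p_\perp$ these ratios fall as powers of $\tau$, so the transverse spectrum freezes. What remains is a diffusion equation in the variable $\tau p_z$. Its late-time solution is \cite{BSY,DL}
\begin{equation}\label{plane}
f=\frac{n(p_\perp)}{\tau k_s}\,e^{-p_z^2/2k_s^2},
\end{equation}
with corrections which fall as powers of $\tau k_s$. Choose a large constant $K$ and define
\[
M=\int_{Kk_s}^\infty\! dp_\perp\,n,\qquad A=\int_{Kk_s}^\infty\! dp_\perp\,p_\perp n^2 .
\]
When this region dominates $I_a$ and $I_b$, Eq.~(\ref{coef}) becomes
\begin{equation}\label{mom}
m_D^2=\frac{\sqrt2\,\lambda M}{\pi^{3/2}\tau},\qquad
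D=\frac{\lambda^2LA}{16\pi^{5/2}\tau^2k_s},\qquad
\tau k_sT_*=\frac A{2\sqrt2\,M}.
\end{equation}
If $L$, $M$ and $A$ vary slowly with $y$, Eq.~(\ref{ks}) integrates to
\begin{equation}\label{ks3}
k_s^3=\frac{3\lambda^2LA}{32\pi^{5/2}\tau}.
\end{equation}
We check both conditions below.

\paragraph{The core, $p\sim k_s$.}
Here we treat all the solutions (\ref{msw}) together with our own. Let $k_s\propto\tau^{-b}$ and $f_s\propto\tau^{-(1-b)/2}$, up to slowly varying factors, with $b=\frac13-\frac{2\delta}5$. Eqs.~(\ref{mom}) and (\ref{ks3}) correspond to $\delta=0$. Write
\[
f=\frac{T_*}{k_s}F(\mathbf x),\qquad \mathbf x=\frac{\mathbf p}{k_s}=(\mathbf x_\perp,z),\qquad x=|\mathbf x|,\qquad E=e^{-z^2/2}.
\]
By (\ref{ks}), $\tau D=(1-b)k_s^2$. Eq.~(\ref{boltz}) then becomes, for $x\ne0$,
\begin{equation}\label{core}
\nabla^2F+z\partial_zF-\beta\,\mathbf x_\perp\!\cdot\!\nabla F+\frac F2+\frac1{x^2}\partial_x(xF)^2=0,
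\end{equation}
where
\[
\beta=\frac b{1-b}=\frac{5-6\delta}{10+6\delta}.
\]
The range $0\le\delta\le10/21$ considered in Ref.~\cite{MSW} is $\frac12\ge\beta\ge\frac16$.

The inelastic term has dropped out. Eq.~(\ref{inel}) would add
$(2\rho/L)\,x^{-2}\delta(z)(1-xF)$ to the left side, and $L\to\infty$ because $k_s/m_D$ grows as a power of $\tau$. Splittings among gluons of comparable momentum have a rate $(\lambda T_*)^2/k_s$. Relative to $D/k_s^2$ this is $\lambda T_*k_s/(Lm_D^2)\lesssim1/L$. Both estimates hold for every $\delta\ge0$, whatever the directions of the parents.

\paragraph{The source, $m_D\ll p\ll k_s$.}
Emission is weak in each unit of $\ln p$, but this region contains $L$ such units. Scattering makes $f$ isotropic here, and the left side of (\ref{boltz}) is negligible. Put $f=c(u)T_*/p$ with $u=\ln(p/m_D)$. The Coulomb logarithm for these gluons is $u$. Their outward number flux, to leading order in $1/u$, is
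\[
J=\frac{\lambda^2I_aT_*}{8\pi^3}\,u\,c(1-c).
\]
Number balance requires $dJ/du=\Gamma I_a(1-c)$, that is
\begin{equation}\label{flux}
u\,(1-2c)\frac{dc}{du}=(1-c)(\rho-c).
\end{equation}
Suppose $c<\frac12$ at some $u_0\gg1$. While $0\le c<\frac12$ we have $u\,dc/du\ge\rho-\frac12$. Going down in $u$, $c$ therefore turns negative before $u=u_0e^{-1/(2\rho-1)}>u_0/2$, which is still inside the region. This is impossible, so $c\ge\frac12$. Seen from the core, radiation is a point source which imposes
\begin{equation}\label{bc}
\lim_{x\to0}xF\ge\tfrac12 .
\end{equation}

\paragraph{Two inequalities.}
We call a nonnegative classical solution of (\ref{core}) \emph{admissible} if
\begin{itemize}
\item[(a)] $xF$ is bounded for $x\le1$;
\item[(b)] for $x\ge1$, $F$ is bounded and $F/E$ grows at most as a power of $x$.
\end{itemize}
Condition (a) allows any finite flux of gluons out of the origin or into it. Condition (b) says that the longitudinal tails are the Gaussian ones produced by multiple scattering. In Sec.~3 we prove the following.

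\medskip\noindent
{\it For $0<\beta\le\frac12$ every admissible solution obeys
\begin{equation}\label{upper}
F\le\frac{E}{\sqrt{x_\perp^2+2(1-E)}}\le\frac1x .
\end{equation}
If $\beta=\frac12$ and $\liminf_{x\to0}xF\ge\frac14$, it also obeys
\begin{equation}\label{lower}
F\ge\frac E{4x}.
\end{equation}}

For $\delta>0$ the soft gluons of (\ref{msw}) dominate $I_a$ and $I_b$ by a power of $\tau$. The condition $T_*=I_a/I_b$ is then a relation between two finite integrals,
\[
\int d^3x\,F^2=2\int d^3x\,\frac Fx .
\]
By (\ref{upper}) the left side is at most half of the right side, so $F=0$. Hence no admissible scaling solution has $0<\delta\le10/21$. Logarithmic factors in (\ref{msw}) cannot change this, since they do not appear in (\ref{core}).

\paragraph{Summing the generations.}
Now take $\beta=\frac12$. For $x_\perp\gg1$, Eq.~(\ref{core}) reduces to
\begin{equation}\label{tail}
(\partial_z^2+z\partial_z+1)F=\tfrac12\,\partial_{x_\perp}(x_\perp F).
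\end{equation}
Its solutions are superpositions of $x_\perp^{-1-2j}\,{\rm He}_j(z)E$, where ${\rm He}_j$ is a Hermite polynomial. Therefore $F\to rE/x_\perp$, which defines $r$. Eqs.~(\ref{bc})--(\ref{lower}) give $\frac14\le r\le1$.

Matching this tail to (\ref{plane}) at $p_\perp=Kk_s$ and using (\ref{mom}), we get
\begin{equation}\label{match}
p_\perp n(p_\perp)=r\,\tau k_sT_*=\kappa\,\frac AM .
\end{equation}
As $k_s$ decreases, the core leaves this spectrum behind. With $\ell=\ln(Q_s/k_s)$, differentiating the lower limits of $M$ and $A$ gives the closed system
\begin{equation}\label{rg}
\frac{dM}{d\ell}=\kappa\frac AM,\qquad \frac{dA}{d\ell}=\kappa^2\frac{A^2}{M^2}.
\end{equation}
Equivalently,
\begin{equation}\label{rg2}
\frac{d\ln A}{d\ln M}=\kappa,\qquad \frac d{d\ell}\frac{M^2}A=\kappa(2-\kappa).
\end{equation}
The solution with values $M_0,A_0$ at $\ell_0$ is
\begin{equation}\label{rgsol}
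M=M_0X^\nu,\qquad A=A_0X^{2\nu-1},\qquad
X=1+\kappa(2-\kappa)\frac{A_0}{M_0^2}(\ell-\ell_0).
\end{equation}
The sum would exponentiate for $\kappa=2$, whereas (\ref{upper}) gives $\kappa\le1/(2\sqrt2)$. The hard gluons would remain dominant only for $\kappa=0$, which (\ref{lower}) excludes.

At large $y$ we have $\ell\simeq y/3$ and $L\simeq y/6$. Inserting (\ref{rgsol}) in (\ref{mom}) and (\ref{ks3}) gives (\ref{sol}), and inserting it in (\ref{match}) gives (\ref{spec}). The same equations give $\tau m_D^4/k_s^3=64M^2/(3\sqrt\pi LA)$, which becomes (\ref{univ}).

It remains to check the two conditions used in the plane. By (\ref{upper}), the region $p_\perp<Kk_s$ contributes a fraction of order $(A/M^2)\ln K$ of $I_a$ and $I_b$. By (\ref{rg}), the logarithmic derivatives of $M$ and $A$ are of order $A/M^2$. Eq.~(\ref{rg2}) shows that $A/M^2$ decreases steadily, as $1/y$, so both approximations improve with time. Also $k_{\rm LPM}/k_s\sim M^2/A\gg1$, which justifies (\ref{rho}) in the core.

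We have not computed $r$, or proved that the core settles to a unique stationary profile. The bounds on the exponent do not require this. As shown at the end of Sec.~3, Eqs.~(\ref{upper}) and (\ref{lower}) also hold for a time-dependent core. Then $\kappa$ may vary within the range (\ref{nu}). Eq.~(\ref{rg2}) still gives $M^2/A\sim\ell$ and $\ln(M^2/A)=\int(2-\kappa)\,d\ln M$, so $\ln M/\ln y$ ends up in the same interval.

\paragraph{A case with an exact exponent.}
A much used form of (\ref{boltz}) holds $L$ fixed and takes the LPM rate $\Gamma=(\lambda/2\pi^2)\sqrt{D/p}$ at all momenta \cite{BMSS,BSW,BDSW}. Eq.~(\ref{inel}) then adds the term $h\,x^{-5/2}\delta(z)(1-xF)$ to (\ref{core}), with
\[
h^2\propto\frac{m_D^2}{\lambda LT_*k_s}\propto\frac{M^2}{LA}.
\]
By (\ref{rg2}), $h$ now grows without bound. For $x_\perp\gg1$ the function $W=x_\perp F-E$ obeys
\begin{equation}\label{W}
\tfrac12x_\perp\partial_{x_\perp}W=(\partial_z^2+z\partial_z+1)W-h\,x_\perp^{-3/2}\delta(z)W .
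\end{equation}
In the range $1\ll x_\perp\ll h^{2/3}$ the last term forces $W=0$ at $z=0$. The slowest mode is then $|z|E/x_\perp^2$. The terms omitted from (\ref{W}) are also of order $x_\perp^{-2}$. Thus $W$ tends to zero at the end of this range as $h\to\infty$. Beyond it, (\ref{W}) cannot increase $\int|W|\,dz$.

It follows that $r=1$, so the upper bound in (\ref{nu}) is reached. The matching point moves to $K\gg h^{2/3}$, which costs only a relative error of order $(\ln y)/y$. Eqs.~(\ref{rgsol}), (\ref{mom}) and (\ref{ks3}) now give
\begin{equation}\label{exact}
m_D^2\sim\frac{Q_s}\tau\,y^{\frac{2\sqrt2}{4\sqrt2-1}},\qquad
k_s^3\sim\frac{Q_s^2}\tau\,y^{\frac1{4\sqrt2-1}} .
\end{equation}

In both cases the growth is slow. A Gaussian $n(p_\perp)$ has $A_0/M_0^2=1/\pi$, so $\tau m_D^2$ initially rises by $\kappa/3\pi$, less than $4\%$, per unit of $y$. The powers of $y$ are therefore a statement about asymptotically weak coupling. Over a limited range of times one should use (\ref{rgsol}).

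\section{Bounds on the core}

Write (\ref{core}) as ${\cal K}F+{\cal N}[F]=0$, where ${\cal N}[F]=x^{-2}\partial_x(xF)^2$ and ${\cal K}$ is the linear part. For any positive function $\Phi$, the ratio $H=F/\Phi$ satisfies
\begin{equation}\label{ratio}
{\cal O}H\equiv\nabla^2H+\mathbf B\!\cdot\!\nabla H=-\frac H\Phi\big({\cal K}\Phi+H{\cal N}[\Phi]\big),
\end{equation}
where
\[
\mathbf B=2\nabla\ln\Phi+z\hat{\mathbf z}-\beta\mathbf x_\perp+2F\hat{\mathbf x}.
\]
We use the standard maximum principles for operators with locally bounded $\mathbf B$ \cite{PW}. If ${\cal O}H\ge0$ in a bounded open set, $H$ does not exceed its boundary values. If $H$ attains its maximum at an interior point of a connected open set where ${\cal O}H\ge0$, it is constant there.

Our comparison functions have the form $\Phi=E/\sqrt S$ with $S=x_\perp^2+w(z)$. Differentiation gives
\begin{align}
\frac{{\cal K}\Phi}E&=\frac{2-w''+zw'-w}{2S^{3/2}}-\frac{3(w-w'^2/4)}{S^{5/2}}-\Big(\frac12-\beta\Big)\frac{x_\perp^2}{S^{3/2}},\label{K}\\
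\frac{{\cal N}[\Phi]}E&=\frac{E\,(2w-zw'-2z^2S)}{xS^2},\label{N}\\
\mathbf x\!\cdot\!\mathbf B&=-2-z^2-\beta x_\perp^2+\frac{2w-zw'}S+2xF.\label{B}
\end{align}

\paragraph{A supersolution.}
Take $w=2(1-E)$ and put $t=z^2/2$. Then
\[
w\le z^2,\qquad 0\le2w-zw'=4E(e^t-1-t)\le2w .
\]
Since $S\ge w$,
\[
2w-zw'-2z^2S\le4E\big[(1-2t)(e^t-1)-t\big]=4E\sum_{j\ge2}\frac{1-2j}{j!}\,t^j .
\]
Hence ${\cal N}[\Phi]\le0$, with strict inequality for $z\ne0$. So $x\Phi$ does not increase along rays. It tends to $1$ at the origin, which proves the second inequality in (\ref{upper}).

For this $w$ the first term of (\ref{K}) is $2z^2E/S^{3/2}$. Adding (\ref{K}) and (\ref{N}) for $\beta\le\frac12$ gives
\[
\frac{{\cal K}\Phi+{\cal N}[\Phi]}E\le\frac{2z^2E}S\Big(\frac1{\sqrt S}-\frac1x\Big)
-\frac{3(w-z^2E^2)}{S^{5/2}}+\frac{2E(w-z^2E)}{xS^2}.
\]
Because $x^2=S+z^2-w$, we have
\[
0\le\frac1{\sqrt S}-\frac1x\le\frac{z^2-w}{2S^{3/2}} .
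\]
We use the upper estimate in the first term and the lower one in the third. The result is
\begin{align}
\frac{S^{5/2}}E\big({\cal K}\Phi+{\cal N}[\Phi]\big)
&\le z^4E-z^2Ew+z^2E^2-3w+2Ew\nonumber\\
&=2E^2\big[(2t^2-2t+5)e^t+3t-2-3e^{2t}\big]\nonumber\\
&=2E^2\sum_{j\ge2}\frac{2j^2-4j+5-3\cdot2^j}{j!}\,t^j\;\le\;0,\label{super}
\end{align}
since every coefficient is negative. By (\ref{ratio}), ${\cal O}H\ge0$ on the set $\Omega=\{H>1\}$, and ${\cal O}H>0$ there if $z\ne0$.

\paragraph{The upper bound.}
We must stop the supremum of $H$ from escaping to infinity or to the origin. By (b) there is an integer $j\ge2$ with $H/x^j\to0$ at infinity. From (\ref{B}),
\begin{equation}\label{far}
{\cal O}x^j\le j\,x^{j-2}\big(j+1+2xF-\beta x^2\big).
\end{equation}
Since $F$ is bounded at large $x$, this is below $-1$ for $x$ beyond some $x_2>1$. Similarly,
\begin{equation}\label{near}
{\cal O}\ln\frac1x=-\frac{1+\mathbf x\cdot\mathbf B}{x^2}\le-\frac{2xF-1-x^2}{x^2}.
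\end{equation}
On $\Omega$ we have $xF>x\Phi$, and $x\Phi\to1$ at the origin. So (\ref{near}) is below $-1$ on $\Omega$ for $x$ less than some $x_1<1$.

Let $H_0$ be the larger of $1$ and the maximum of $H$ on the shell $x_1\le x\le x_2$. On $\Omega\cap\{x>x_2\}$ the function $H-\epsilon x^j$ is a subsolution and tends to $-\infty$ at infinity. It is therefore at most $H_0$. By (a), $H$ is bounded near the origin, so the same argument applies to $H-\epsilon\ln(1/x)$ on $\Omega\cap\{x<x_1\}$. Letting $\epsilon\to0$ gives $H\le H_0$ everywhere.

Suppose $H_0>1$. The set where $H=H_0$ is nonempty and closed in $\mathbb R^3\setminus\{0\}$. It is also open, by the strong maximum principle. Thus $H$ is constant, which contradicts ${\cal O}H>0$ for $z\ne0$. Hence $H\le1$, and (\ref{upper}) is proved.

\paragraph{The lower bound.}
Let $\beta=\frac12$ and $\Phi=E/4x$. Eqs.~(\ref{K}) and (\ref{N}) with $w=z^2$, rescaled by $\frac14$ and $\frac1{16}$, give
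\[
{\cal K}\Phi+H{\cal N}[\Phi]=\frac{z^2E}{8x^3}\,(1-HE).
\]
So ${\cal O}H\le0$ where $H<1$. Eq.~(\ref{far}) still holds. Applying the minimum principle to $H+\epsilon x^2$ shows that, outside a large sphere, $H$ is at least the smaller of $1$ and its minimum on that sphere. By hypothesis $\liminf_{x\to0}H\ge1$. An infimum below $1$ would therefore be attained at some $x\ne0$. Then $H$ would be a constant below $1$, contrary to its behavior at the origin. This proves (\ref{lower}).

\paragraph{A time-dependent core.}
If $F$ depends on $s=(1-b)y$, the right side of (\ref{core}) is $\partial_sF$ instead of zero. Consider a late-time limit, that is, a solution defined for all $s$ and satisfying the hypotheses uniformly in $s$. In (\ref{ratio}), ${\cal O}$ becomes ${\cal O}-\partial_s$. For $s\le s_0$, add $s_0-s$ to each barrier. The barriers remain supersolutions because (\ref{far}) and (\ref{near}) are below $-1$.

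An extremum of $H$ violating either bound is then approached within a fixed shell. By interior parabolic estimates, a sequence of time translates of $F$ converges to a solution which attains it. The parabolic strong maximum principle \cite{PW} makes $H$ constant at all earlier times, and the same contradictions follow.

\section{Joining the intermediate stage of bottom-up}

The statements in this section are parametric estimates, with $y\sim\ln(1/\alpha)$. In (\ref{coef}) we replaced $f(1+f)$ by $f^2$. The omitted part of $I_a$ is of order the hard gluon density, $N_h\sim Q_s^2/\alpha\tau$. It equals the part retained, $A/\tau^2k_s$, at
\begin{equation}
Q_s\tau_1\sim\alpha^{-3/2}\,[\ln(1/\alpha)]^{2\nu-3/2}.
\end{equation}
This is the end of the solution (\ref{sol}). Afterwards $D\sim\alpha^2LN_h$, and (\ref{ks}) gives $k_s^2\sim\alpha Q_s^2\ln(1/\alpha)$. This agrees with (\ref{sol}) at $\tau_1$.

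The Debye mass is still dominated for a while by the stored generations, for which $M\sim Q_sy^\nu/\alpha$. A new generation adds $\tau k_sT_*$ to $M$, where now $T_*\sim\tau N_h/M$. This contribution grows linearly with $\tau$ and reaches $M$ at
\begin{equation}\label{tbar}
Q_s\bar\tau\sim\alpha^{-3/2}\,[\ln(1/\alpha)]^{2\nu-1/2}.
\end{equation}
From then on $m_D^2\sim\alpha T_*k_s$ and $T_*m_D^2\sim\alpha N_h$. Therefore
\[
m_D^4\sim\frac{\alpha^{3/2}[\ln(1/\alpha)]^{1/2}Q_s^4}{Q_s\tau},
\]
which is the intermediate stage of Ref.~\cite{BMSS}. Eq.~(\ref{tbar}) replaces the $\delta$-dependent matching time $\alpha^{-15/(10-12\delta)}$ of Ref.~\cite{MSW}. The later evolution is that of bottom-up, and the power $\alpha^{-13/5}$ in the equilibration time is unchanged.

\section{Do the soft gluons remove the instability?}

Since soft gluons dominate $m_D^2$, one may ask whether they make it a true screening mass, as hoped in Ref.~\cite{MSW}. They do not. Consider a transverse mode with wave vector $q\hat{\mathbf z}$ and growth rate $\gamma>0$. Its hard-loop dispersion relation \cite{ALM} can be written
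\begin{equation}\label{disp}
\gamma^2+q^2+\frac{m_D^2}2\Big\langle1+\frac{(q^2+\gamma^2)\,v_\perp^2}{2(qv_z-i\gamma)^2}\Big\rangle=0 ,
\end{equation}
where $\mathbf v=\hat{\mathbf p}$ and the average has weight $f/p$.

Gluons with $|v_z|>\epsilon$ have $p_\perp\lesssim k_s/\epsilon$. By Sec.~2 their weight is of order $\ln(1/\epsilon)/y$. At fixed $q/m_D$ and $\gamma/m_D$ the averaged function is bounded and continuous. As $y\to\infty$, Eq.~(\ref{disp}) therefore tends to the relation for a planar distribution studied in Ref.~\cite{ALM},
\[
\gamma^2+q^2+\frac{m_D^2}4\Big(1-\frac{q^2}{\gamma^2}\Big)=0 .
\]
For every $q>0$ the left side changes sign at a positive $\gamma$, which approaches $m_D/2$ for $q\gg m_D$. The left side of (\ref{disp}) is real and continuous in $\gamma$, so this root is present at all sufficiently large $y$. The nearly isotropic gluons are a fraction $1/y$ of those which make up $m_D^2$, and the older generations outweigh them.

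Thus the Boltzmann equation with isotropic screening does not justify its own screening prescription. The evidence that unstable fields leave the first stage intact is numerical \cite{BBSV}. If they do control the broadening at asymptotically weak coupling, the first stage in QCD is of the kind described in Refs.~\cite{Bod,KM}. Our results apply to the kinetic theory with isotropic screening, where (\ref{sol}) replaces both the family (\ref{msw}) and the solution dominated by hard gluons.

\end{document}
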